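# A short proof of convergence for the locally constrained inverse curvature flow in warped products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheuer proved that the flow $\partial_tx=(\vartheta'/F-s)\nu$ deforms strictly convex graphs in a large class of warped products into slices. We give a short proof. In the variable $w=\int_u^R\vartheta^{-2}$, the lower bound for $F$ follows from the maximum principle for $-w_t/w$, with no curvature identities and no case distinction. The upper curvature bound is independent of this step and needs no evolution equation for the support function. The proof also weakens the hypothesis on $\vartheta$ and gives exponential convergence.

## 1. The theorem

Let $(\Sigma,\sigma)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let
$$N=(a,b)\times\Sigma,\qquad \bar g=dr^2+\vartheta(r)^2\sigma,\qquad \vartheta>0,\quad \vartheta'>0,$$
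with $\vartheta$ smooth. Put
$$\mu=\frac{\vartheta'}{\vartheta},\qquad K=\vartheta'^2-\vartheta\vartheta''=-\vartheta^2\mu'.$$

A graph $\{r=u(y)\}$ has outward unit normal $\nu$, induced metric $g$, second fundamental form $h$, principal curvatures $\kappa_1\ge\dots\ge\kappa_n$, and support function $s=\langle\vartheta\partial_r,\nu\rangle$. It is *strictly convex* if $\kappa_n>0$.

Let $F$ be smooth, symmetric, positive, concave and homogeneous of degree one on $\Gamma_+=(0,\infty)^n$. Assume that $F_i:=\partial F/\partial\kappa_i>0$, that $F(1,\dots,1)=1$, and that $F$ extends continuously by zero to $\partial\Gamma_+$. We study the flow
$$\partial_tx=\Big(\frac{\vartheta'}{F}-s\Big)\nu,\qquad x(0,\cdot)=x_0. \tag{1}$$

**Theorem.** *Let $x_0$ be an embedding of a smooth strictly convex graph $\{r=u_0\}$, and put $r_0=\min u_0$, $r_1=\max u_0$. Assume that*
$$K(r)\int_r^{r_1}\vartheta^{-2}<\mu(r)\qquad\text{for } r_0\le r\le r_1. \tag{H}$$
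*This holds in particular if $\vartheta''\ge0$, or if $(\vartheta''/\vartheta)'\le0$.*

*Then (1) has a unique smooth solution for all $t\ge0$. It consists of strictly convex graphs. The embeddings $x(t,\cdot)$ converge, exponentially in every $C^m$, to an embedding of a slice $\{r=\mathrm{const}\}$.*

We check the two sufficient conditions at once. If $\vartheta''\ge0$, then
$$K(r)\int_r^{r_1}\vartheta^{-2}\le\vartheta'(r)\int_r^{r_1}\frac{\vartheta'}{\vartheta^{2}}=\mu(r)-\frac{\vartheta'(r)}{\vartheta(r_1)}<\mu(r).$$
If $(\vartheta''/\vartheta)'\le0$, then $K'=-\vartheta^2(\vartheta''/\vartheta)'\ge0$, so
$$K(r)\int_r^{r_1}\vartheta^{-2}\le\int_r^{r_1}\frac{K}{\vartheta^{2}}=\mu(r)-\mu(r_1)<\mu(r).$$

### Previous results

Brendle, Guan and Li introduced (1) in space forms. They proved convergence for strictly convex hypersurfaces when $F$ is the harmonic mean [2], [6]. Hu, Li and Wei treated horospherically convex hypersurfaces of hyperbolic space for the other quotients of consecutive elementary symmetric polynomials [7].

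For general warped products the known result is the main theorem of Scheuer [10, Theorem 1.5]. It gives smooth convergence to a slice if either $\vartheta''\ge0$, or both $\vartheta''\le0$ and $(\vartheta''/\vartheta)'\le0$. I know of no other proof in this generality. The later stability results of Sahjwani [11] rely on the estimates of [10].

### What is new

The Theorem contains [10, Theorem 1.5], and the main contribution is its simpler proof.

* **Lower bound for $F$.** The proof in [10] computes the evolution equations of $s$, of $\vartheta'$ and of the speed. It then uses a cancellation between ambient curvature terms, and a test function chosen according to the sign of $\vartheta''$. Step 2 below replaces all of this by one time derivative of the tensor $D^2w+\mu\sigma$. Positivity of the same tensor gives the gradient bound, which [10] quotes from [4].
* **Upper curvature bound.** The proof in [10] uses the full evolution equation of the Weingarten operator, that of $s$, and the test function $\log\kappa_1-\log(s-\beta)+\alpha u$. Step 3 has no support function in the test function, uses ambient curvature only through crude bounds, and depends only on the height estimate.
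* **Convergence.** One linear equation gives both the height estimate and exponential decay. No limit flow is needed.

The sign condition $\vartheta''\le0$ also disappears. For example, in de Sitter–Schwarzschild space $\vartheta'^2=1-m\vartheta^{1-n}-\Lambda\vartheta^2$ with $m,\Lambda>0$. Between the horizons, $\vartheta''/\vartheta=\frac{n-1}2m\vartheta^{-n-1}-\Lambda$ is decreasing and changes sign. The Theorem covers this whole region, while [10] does not.

Several ingredients have precedents. The variable $w$ extends the substitution $1/r$ for convex radial graphs in Euclidean space, used by Guan and Spruck [5]. Dividing the speed by a shifted positive quantity follows Tso [12]. The use of a strictly convex ambient function in curvature estimates follows Gerhardt [4]. As in [10], third-order terms are absorbed by inequality (3) below, a device credited there to Enz [3].

## 2. Standard tools

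Besides the basic equations of hypersurface geometry, we use three standard facts.

**(A) Functions of eigenvalues** ([1, §5], [4, Ch. 2]). The function $F$ defines a smooth concave function of positive definite symmetric matrices. At $\operatorname{diag}(\kappa_1,\dots,\kappa_n)$,
$$dF(\eta)=\sum_iF_i\eta_{ii},\qquad d^2F(\eta,\eta)=\sum_{i,j}F_{ij}\eta_{ii}\eta_{jj}+\sum_{i\ne j}\frac{F_i-F_j}{\kappa_i-\kappa_j}\eta_{ij}^2 .$$
The quotients, read as limits when $\kappa_i=\kappa_j$, are nonpositive.

Euler's relation and the concavity inequality $1\le F+\sum F_i(1-\kappa_i)$ give
$$\sum_iF_i\kappa_i=F,\qquad \sum_iF_i\ge1. \tag{2}$$
Keeping only the off-diagonal terms with an index equal to $1$, and using $\kappa_i>0$, gives
$$F_i\ge F_1,\qquad d^2F(\eta,\eta)\le-\frac2{\kappa_1}\sum_i(F_i-F_1)\eta_{1i}^2. \tag{3}$$

**(B) Existence and regularity** (short-time existence, Krylov's $C^{2,\alpha}$ estimate and Schauder theory; [8], [4, Ch. 2]). Let $G$ be smooth on an open set $\mathcal U$ of 2-jets of functions on $\Sigma$. Suppose that, in the Hessian variable, $\mathcal U$ is convex and $G$ is concave with positive definite derivative. Then, for smooth initial data with jets in $\mathcal U$, the equation $w_t=G(y,w,Dw,D^2w)$ has a unique maximal smooth solution with jets in $\mathcal U$. If these jets stay in a compact subset of $\mathcal U$, the solution exists for all time and all its derivatives are uniformly bounded.

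**(C) Harnack inequality** ([9], applied along a finite chain of charts). Let $z\ge0$ solve $z_t=A^{ij}D_{ij}z+B^iD_iz$ on $[t,t+2]\times\Sigma$, with bounded and uniformly parabolic coefficients. Then
$$\max z(t+1,\cdot)\le C_0\min z(t+2,\cdot),$$
where $C_0>1$ depends only on $(\Sigma,\sigma)$ and on the bounds for the coefficients.

## 3. Proof of the Theorem

Positive constants $c,C$, and the constants in $O(\cdot)$, depend only on $N$, $F$ and $x_0$. The connection of $\sigma$ is denoted by $D$.

### Step 1. The scalar equation, height and gradient

By continuity, (H) remains true on $[r_0,r_1]$ when the upper limit of integration is replaced by some $R\in(r_1,b)$. Fix such an $R$, and describe a graph $\{r=u\}$ by
$$w=\int_u^R\vartheta^{-2}\,dr .$$
We regard $\vartheta,\vartheta',\mu,K$, evaluated at $u$, as functions of $w$. Then $d\mu/dw=K$, and
$$c\le w\le C,\qquad \mu-wK\ge c\qquad\text{whenever } r_0\le u\le r_1. \tag{4}$$

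With $v=(1+\vartheta^{-2}|Du|^2)^{1/2}$, the usual formulas for a graph are
$$g=\vartheta^2\sigma+du^2,\qquad \nu=\frac{\partial_r-\vartheta^{-2}Du}{v},\qquad h=\frac{-D^2u+2\mu\,du^2+\vartheta\vartheta'\sigma}{v}.$$
Since $dw=-\vartheta^{-2}du$ and $D^2w=\vartheta^{-2}(-D^2u+2\mu\,du^2)$, we obtain
$$g=\vartheta^2\sigma+\vartheta^4dw^2,\qquad h=\frac{\vartheta^2}{v}\,S,\qquad\text{where } S:=D^2w+\mu\sigma. \tag{5}$$
Thus strict convexity means $S>0$.

A moving graph has normal speed $u_t/v$, and $s=\vartheta/v$. Up to parametrization, (1) is therefore
$$w_t=\frac1\vartheta-\frac{\vartheta'v}{\vartheta^2F}=:G(y,w,Dw,D^2w). \tag{6}$$
The function $-1/F$ is concave and strictly increasing, so (B) applies on $\mathcal U=\{S>0\}$. Let $w$ be the maximal solution, defined on $[0,T)$.

Slices have $F=\mu$, so $G(y,w,0,0)=0$. The jets $(y,w,\tau Dw,\tau D^2w)$, $0\le\tau\le1$, lie in $\mathcal U$, because $\tau S+(1-\tau)\mu\sigma>0$. Integrating the derivative of $G$ along this segment gives
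$$w_t=A^{ij}D_{ij}w+B^iD_iw,\qquad (A^{ij})>0. \tag{7}$$
By the maximum principle, $\max w$ is nonincreasing and $\min w$ is nondecreasing. Hence $r_0\le u\le r_1$, and (4) holds along the flow.

Let $\gamma$ be a unit speed geodesic of $\Sigma$ starting at $y$ in the direction of $Dw(y)$. Since $D^2w>-\mu\sigma\ge-C\sigma$, we have $w(\gamma(1))\ge w(y)+|Dw|(y)-C$. Therefore
$$|Dw|\le C. \tag{8}$$

### Step 2. A lower bound for $F$

Put $Q=-w_t/w$. Equation (6) reads
$$\frac1F=P_0+P_1Q,\qquad P_0=\frac{\vartheta}{\vartheta'v},\quad P_1=\frac{\vartheta^2w}{\vartheta'v}, \tag{9}$$
and $c\le P_0,P_1\le C$ by (4) and (8). So it suffices to bound $Q$ from above.

Fix $T'<T$. We may assume that the maximum of $Q$ on $[0,T']\times\Sigma$ is positive and is attained at a positive time. At that point $DQ=0$, $D^2Q\le0$ and $Q_t\ge0$. Differentiating $w_t=-Qw$ in space gives
$$Dw_t=-Q\,Dw,\qquad D^2w_t\ge-Q\,D^2w .$$
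In particular, every fixed smooth function of $(y,w,Dw)$ has time derivative $O(Q)$ there. This applies to $g$, $\vartheta^2/v$, $P_0$ and $P_1$. Moreover, by (4),
$$S_t=D^2w_t+Kw_t\,\sigma\ \ge\ Q\big((\mu-wK)\sigma-S\big)\ \ge\ Q\,(c\sigma-S).$$
By (5) and $h>0$, it follows that $h_t\ge Q(cg-Ch)$. In a $g$-orthonormal basis of principal directions at the point, (2) gives
$$\partial_tF=\sum_iF_i\,(\partial_th_{ii}-\kappa_i\,\partial_tg_{ii})\ \ge\ Q\sum_iF_i\,(c-C\kappa_i)\ \ge\ Q\,(c-CF).$$

On the other hand, (9) and $Q_t\ge0$ give $\partial_t(1/F)\ge-CQ/F$, that is,
$$\partial_tF\le CQF.$$
Comparing the two inequalities, we get $F\ge c$ at the maximum point. By (9), $Q\le C$ there, and hence everywhere. Using (9) again,
$$F\ge c\qquad\text{on }[0,T)\times\Sigma. \tag{10}$$

### Step 3. An upper bound for the curvature

Of the estimates above, this step uses only $r_0\le u\le r_1$. Semicolons denote covariant derivatives with respect to $g$.

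Let $\Theta(r)$ be a primitive of $\vartheta$, and put
$$X=\bar\nabla\Theta=\vartheta\partial_r,\qquad \lambda=\vartheta',\qquad f=\lambda/F.$$
Then $\bar\nabla X=\lambda\,\mathrm{id}$. Since $s\nu$ is the normal part of $X$, we may parametrize the evolving graphs so that their velocity is
$$V=f\nu-X .$$

Consider a maximum of $\log\kappa_1+\alpha\Theta$ over the time interval $[0,T']$. The constant $\alpha>0$ will be chosen at the end, and until then $c$ and $C$ do not depend on it. We may assume that the maximum is attained at a positive time and that $\kappa:=\kappa_1\ge1$ there.

Choose normal coordinates for $g$ at this point and time in which $h$ is diagonal, and put $k=h_{11}/g_{11}$. Then $k\le\kappa_1$, with equality at the point. So the smooth function $\log k+\alpha\Theta$ also has a maximum there. At the point we have $k_{;i}=h_{11;i}$ and $k_{;ii}=h_{11;ii}$.

All computations below are at this point. Put
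$$\omega_i=\frac fF\,F_i,\qquad L=\partial_t-\sum_i\omega_i\nabla^2_{ii},\qquad E=1+\sum_i\omega_i .$$
By (2), $\sum\omega_i\kappa_i=f$. All terms of this sum are positive, so $\omega_1\le f/\kappa\le f$.

*The term $\Theta$.* We have $\partial_t\Theta=\langle X,V\rangle=fs-\vartheta^2$ and $\nabla^2\Theta=\lambda g-sh$. Hence
$$L\Theta=2fs-\vartheta^2-\lambda\sum_i\omega_i\ \le\ Cf-cE. \tag{11}$$
For large $\alpha$ this absorbs every error of size $O(E)$, so we need $L\log k$ only up to such errors.

*Time derivative of $k$.* Write $x_1=\partial_1x$, so that $h_{11}=-\langle\bar\nabla_1x_1,\nu\rangle$. At the point, $\bar\nabla_1x_1=-\kappa\nu$ is orthogonal to $\bar\nabla_t\nu$. Using $\bar\nabla_1V=f_{;1}\nu+f\bar\nabla_1\nu-\lambda x_1$, we get
$$\begin{aligned}
\partial_tg_{11}&=2\langle\bar\nabla_1V,x_1\rangle=2(f\kappa-\lambda),\\
\partial_th_{11}&=-\langle\bar\nabla_1\bar\nabla_1V,\nu\rangle+O(|V|)=-f_{;11}+f\kappa^2-\lambda\kappa+O(1+f).
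\end{aligned}$$
Differentiating $fF=\lambda$ twice gives
$$-f_{;11}=\frac fF\,F_{;11}-\frac f\lambda\,\lambda_{;11}+\frac{2f_{;1}\lambda_{;1}}{\lambda}-\frac{2f_{;1}^2}{f}.$$
The last two terms add up to at most $f\lambda_{;1}^2/(2\lambda^2)$. Since $\lambda$ is a fixed smooth function on $N$, we have $\lambda_{;1}=O(1)$ and $\lambda_{;11}=O(\kappa)$. Therefore
$$\partial_tk=\partial_th_{11}-\kappa\,\partial_tg_{11}\ \le\ \frac fF\,F_{;11}-f\kappa^2+C\kappa(1+f). \tag{12}$$

*Commuting derivatives.* By the Codazzi equation, $h_{ij;l}-h_{il;j}$ is given by the tensor $\bar R(\nu,\cdot,\cdot,\cdot)$. This tensor is $O(1)$, and its covariant derivative is $O(\kappa)$. By the Gauss equation, the sectional curvature $R_{1i1i}$ equals $\kappa\kappa_i+O(1)$ for $i\neq1$. With the Ricci identity and $0<\kappa_i\le\kappa$, these give
$$\begin{aligned}
h_{1i;1}&=k_{;i}+O(1),\\
h_{ii;11}&=h_{11;ii}+R_{1i1i}(\kappa_i-\kappa)+O(\kappa)\ \le\ k_{;ii}+C\kappa .
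\end{aligned}$$
The first line implies $2h_{1i;1}^2\ge k_{;i}^2-C$. So by (3),
$$\begin{aligned}
F_{;11}&=\sum_iF_ih_{ii;11}+d^2F(\nabla_1h,\nabla_1h)\\
&\le\sum_iF_ik_{;ii}-\frac1\kappa\sum_i(F_i-F_1)k_{;i}^2+C\kappa\sum_iF_i .
\end{aligned}$$
Inserting this into (12), we find
$$L\log k=\frac{Lk}{\kappa}+\sum_i\omega_i\frac{k_{;i}^2}{\kappa^2}\ \le\ -f\kappa+\omega_1|\nabla\log k|^2+Cf+CE. \tag{13}$$

*Conclusion.* At the maximum, $|\nabla\log k|=\alpha|\nabla\Theta|\le C\alpha$. Combining (11), (13) and $\omega_1\le f$ gives
$$0\le L(\log k+\alpha\Theta)\le f\,\big(C(1+\alpha)^2-\kappa\big)+(C-c\alpha)E .$$
Choose $\alpha=C/c$. Then $\kappa\le C(1+\alpha)^2$. Since $\Theta$ is bounded, we conclude that
$$\kappa_1\le C\qquad\text{on }[0,T)\times\Sigma. \tag{14}$$

### Step 4. Convergence

Because $F$ vanishes on $\partial\Gamma_+$, the bounds (10) and (14) confine the principal curvatures to a compact subset of $\Gamma_+$. By (5) and (8), $c\sigma\le S\le C\sigma$, so the jets of $w$ stay in a compact subset of $\mathcal U$. By (B), $T=\infty$ and all derivatives of $w$ are uniformly bounded. The segments used to define (7) also stay in a compact subset of $\mathcal U$. Hence (7) is uniformly parabolic with bounded coefficients.

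Let $w_+(t)$ and $w_-(t)$ be the maximum and minimum of $w(t,\cdot)$. For fixed $t$, the functions $w_+(t)-w$ and $w-w_-(t)$ are nonnegative solutions of (7) on $[t,t+2]\times\Sigma$. Apply (C) to both, evaluate at the same point at time $t+1$, and add. Writing $\operatorname{osc}=w_+-w_-$, we get
$$\operatorname{osc}(t)\le C_0\big(\operatorname{osc}(t)-\operatorname{osc}(t+2)\big).$$
Thus $\operatorname{osc}(t+2)\le(1-C_0^{-1})\operatorname{osc}(t)$, and $w$ converges exponentially to a constant. By interpolation the convergence is exponential in every $C^m$. By (6), so is the convergence $w_t\to0$.

It remains to recover the parametrization. The normal velocity vector of the graphs is $v^{-2}u_t(\partial_r+Dw)$. So $x=(u(t,y),y)$ solves (1) exactly when $y=y(t,\xi)$ solves the ordinary differential equation
$$\partial_ty=(v^{-2}u_t\,Dw)(t,y), \tag{15}$$
with $y(0,\cdot)$ the projection of $x_0$ to $\Sigma$. This vector field decays exponentially in every $C^m$. By Gronwall's inequality, the diffeomorphisms $y(t,\cdot)$ are uniformly bi-Lipschitz and converge exponentially in every $C^m$. Their limit is therefore a diffeomorphism, and $x(t,\cdot)$ converges to an embedding of a slice.

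Finally, a smooth solution of (1) that is a strictly convex graph at some time remains one for a short time. During that time it is determined by (6) and (15). This gives uniqueness and completes the proof. ∎

## 4. Consequence: the Minkowski inequalities for surfaces

This section is not needed for the Theorem. It shows that the two inequalities which Scheuer derives from the flow [10, Theorems 1.6 and 1.8] hold under (H). The monotonicity argument is his.

Let $n=2$, let $\vartheta$ be smooth up to $r=a$, and let $\hat M=\{a\le r\le u\}$ be the region below a graph $M$. Put $H_1=(\kappa_1+\kappa_2)/2$, $H_2=\kappa_1\kappa_2$, and
$$W(M)=\int_MH_1+\frac12\int_{\hat M}\overline{\mathrm{Ric}}(\partial_r,\partial_r)=\int_MH_1-\int_{\hat M}\frac{\vartheta''}{\vartheta}.$$
On slices, $dW/dr=|\Sigma|\,\vartheta'^2>0$. So there are strictly increasing functions $\phi,\psi$ with $W=\phi(|M|)=\psi(|\hat M|)$ on slices.

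**Corollary.** *Suppose $\mathrm{Ric}_\sigma\ge K(r)\sigma$ for all $r$, and let $M$ be a strictly convex graph satisfying (H). Then $W(M)\ge\phi(|M|)$. If every strictly convex graph satisfies $\int\vartheta'/H_1\ge\int s$, then also $W(M)\ge\psi(|\hat M|)$. Equality in either case forces $M$ to be totally umbilic, and to be a slice if the Ricci inequality is strict.*

*Proof.* Take $F=H_2/H_1$. Then $F\le H_1$, with equality only at umbilic points. Let $\nu^\Sigma$ be the $\Sigma$-component of $\nu$. The formula for the Ricci tensor of a warped product gives
$$Z:=\tfrac12\overline{\mathrm{Ric}}(\nu,\nu)+\frac{\vartheta''}{\vartheta}=\tfrac12(\mathrm{Ric}_\sigma-K\sigma)(\nu^\Sigma,\nu^\Sigma)\ge0 .$$
The first variation of $W$ in the direction $f\nu$ is $\int f(H_2-Z)$. In the direction $X$ we have $\delta g=2\lambda g$ and $\delta H_1=-\lambda H_1+s\vartheta''/\vartheta$, so the first variation of $W$ is $\int\lambda H_1$. Along the flow with velocity $f\nu-X$, therefore,
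$$\frac{dW}{dt}=-\int_{M_t}fZ\le0,\qquad \frac{d|M_t|}{dt}=2\int_{M_t}\lambda\Big(\frac{H_1}F-1\Big)\ge0 .$$
Under the additional hypothesis,
$$\frac{d|\hat M_t|}{dt}=\int_{M_t}(f-s)\ge\int_{M_t}\lambda\Big(\frac1F-\frac1{H_1}\Big)\ge0 .$$
Comparison with the limiting slice gives both inequalities. Equality forces $F=H_1$ and $Z=0$ on $M$, which proves the last assertion. ∎
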